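\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Mon}{\mathcal M}
\newcommand{\Con}{\mathcal C}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{{\sc Jackson-type estimates for shape preserving polynomial approximation in several variables}\thanks{{\it AMS classification:} 41A29, 41A10, 41A25, 41A63. {\it Keywords and phrases:} Monotone, convex and subharmonic approximation, Degree of approximation, Jackson-type estimates.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

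\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a homogeneous differential operator with constant real coefficients. We approximate smooth functions with $Lf\ge0$ on a convex body in $\R^d$, $d\ge2$, by polynomials satisfying the same inequality. On an interval, monotonicity and convexity can be preserved without lowering the Jackson order $n^{-r}$. We prove that, in several variables, this order is attained for all $r$ if and only if $L$ is elliptic and of second order. Thus it is attained in subharmonic approximation, whereas for monotone approximation we obtain the following:
\begin{quote}
For every $r\ge6$ there is a coordinatewise nondecreasing $f\in C^r$ whose distance from the coordinatewise nondecreasing polynomials of degree $\le n$ is at least
\[
n^{-r+1-4/(r-1)}/\log n
\]
for infinitely many $n$.
\end{quote}
Hence the elementary upper bound $n^{-r+1}$ cannot be improved by a power of $n$ independent of $r$. The same is true of the bound $n^{-r+2}$ in convex approximation.
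\end{abstract}

\section{Introduction and main results}

We first fix the terminology. Throughout, $\Omega\subset\R^d$ is a convex body, $\|\cdot\|_A$ is the uniform norm on a set $A$, and $\Pi_n$ is the space of polynomials of total degree $\le n$. We write $C^r:=C^r(\Omega)$ and $\|f\|_{C^r}:=\max_{|\beta|\le r}\|\partial^\beta f\|_\Omega$. The $k$th modulus of smoothness $\w_k(f,t)$ is taken in the uniform norm over the whole domain of $f$.

Let $\ell\not\equiv0$ be a real homogeneous polynomial of degree $m\ge1$, and let $L:=\ell(\partial)$. The operator $L$ is elliptic if $\ell$ has no zeros in $\R^d\setminus\{0\}$. We denote by $\K_L$ the cone of all $f\in C(\Omega)$ such that $Lf\ge0$ in the interior of $\Omega$, in the sense of distributions. Thus $\K_\Delta$ consists of the subharmonic functions, and $\Mon:=\K_{\partial_1}\cap\dots\cap\K_{\partial_d}$ of the functions that are nondecreasing in each variable. The cone of convex functions is denoted by $\Con$. For any of these cones $\K$, put
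\[
E_n(f,\K):=\inf_{P\in\Pi_n\cap\K}\|f-P\|_\Omega,\qquad
\E_n^r(\K):=\sup\left\{E_n(f,\K):f\in C^r\cap\K,\ \|f\|_{C^r}\le1\right\}.
\]

Without constraints, functions from $C^r$ are approximated with the order $n^{-r}$. An argument going back to Shisha \cite{Sh} gives a constrained estimate at once. One approximates $f$ together with its derivatives, and adds $Cn^{m-r}$ times a fixed polynomial $\pi$ with $L\pi\equiv1$. For $\Mon$ one takes $\pi=x_1+\dots+x_d$, and for $\Con$ one takes $\pi=|x|^2$. For $r\ge m$ this yields
\begin{equation}\label{shisha}
\E_n^r(\K_L)\le Cn^{m-r},\qquad \E_n^r(\Mon)\le Cn^{1-r},\qquad \E_n^r(\Con)\le Cn^{2-r}.
\end{equation}
A central fact of the univariate theory is that the losses in the last two estimates can be avoided.

\begin{theorem}[see \cite{KLPS}]\label{known}
Let $\Omega=[-1,1]$ and $k,r\in\N$. Then $\E_n^r(\Mon)\le C(r)n^{-r}$. If $f\in\Con$, then $E_n(f,\Con)\le C\w_3(f,1/n)$, $n\ge2$. If $f\in C^2\cap\Con$, then $E_n(f,\Con)\le C(k)n^{-2}\w_k(f'',1/n)$, $n\ge k+1$.
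\end{theorem}

The first assertion is DeVore's theorem \cite{DV}. We refer to \cite{KLPS} for the history of the other two, and to \cite{KLPeS} for their interpolatory refinements. For $L=d^m/dx^m$ with $m\ge4$, estimates of this type fail \cite{KL,BP}.

Much less is known if $d\ge2$. Shvedov \cite{Shv1} estimated convex approximation in terms of $\w_1$, and the case of the ball is the subject of the recent preprint \cite{BPS}. Subharmonic approximation was studied in \cite{Shv2}. Positive linear operators preserve various multivariate shapes (see \cite[Chapter 2]{Gal}), but cannot give an order better than $n^{-2}$. For functions of high smoothness, the estimates known to us are of the type \eqref{shisha} (see, e.g., \cite{An,Gal}). As far as we know, it has been an open question, for each of the cones $\Mon$, $\Con$ and $\K_\Delta$, whether the loss in \eqref{shisha} can be removed for large $r$.

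From now on, $d\ge2$. Our main theorem answers this question for every $L$.

\begin{theorem}\label{main}
Let $r\ge m+5$. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $L$ is elliptic and $m=2$.
\item[\rm(ii)] $\E_n^r(\K_L)=O(n^{-r})$.
\item[\rm(iii)] $E_n(f,\K_L)=O(n^{-r})$ for each $f\in C^r\cap\K_L$.
\end{itemize}
\end{theorem}

Both directions hold in a more precise form. In the positive one, we obtain analogs of both convex estimates in Theorem~\ref{known}.

\begin{theorem}\label{positive}
Let $k\in\N$. There are constants $C$ and $\mathcal N$, depending only on $\Omega$ and $k$, with the following property. If $f\in C(\R^d)$ is bounded and is subharmonic in the interior of $\Omega$, then
\begin{equation}\label{pos1}
E_n(f,\K_\Delta)\le C\w_3(f,1/n),\quad n\ge\mathcal N.
\end{equation}
If, in addition, $f$ has bounded continuous derivatives of order $\le2$, then
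\begin{equation}\label{pos2}
E_n(f,\K_\Delta)\le Cn^{-2}\sum_{|\beta|=2}\w_k(\partial^\beta f,1/n),\quad n\ge\mathcal N.
\end{equation}
In particular, $\E_n^r(\K_\Delta)=O(n^{-r})$ for every $r\in\N$.
\end{theorem}

\begin{theorem}\label{negative}
Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $\ell$ vanishes to order at least $\mu\ge1$ at some point of $\R^d\setminus\{0\}$, $r>m+2\mu+2$, and $\kappa:=\mu-\frac{2\mu+2}{r-m}$.
\item[\rm(b)] $m\ge4$, $r\ge m$, and $\kappa:=m-3$.
\end{itemize}
Then $\kappa>0$, and $\E_n^r(\K_L)\ge cn^{\kappa-r}$ for all large $n$. Moreover, there is $f\in C^r\cap\K_L$ such that
\begin{equation}\label{single}
E_n(f,\K_L)\ge n^{\kappa-r}/\log n\quad\text{for infinitely many }n.
\end{equation}
\end{theorem}

We turn to three classical shapes. In each of the following corollaries, $n$ is sufficiently large, and the gap between the exponents tends to zero as $r\to\infty$.

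\begin{corollary}\label{cormon}
If $r\ge6$, then
\[
cn^{1-r-4/(r-1)}\le\E_n^r(\Mon)\le Cn^{1-r}.
\]
Moreover, some $f\in C^r\cap\Mon$ satisfies $E_n(f,\Mon)\ge n^{1-r-4/(r-1)}/\log n$ for infinitely many $n$.
\end{corollary}

\begin{corollary}\label{corcon}
If $r\ge10$, then
\[
cn^{2-r-6/(r-2)}\le\E_n^r(\Con)\le Cn^{2-r}.
\]
\end{corollary}

The third shape is that of multivariate distribution functions. Here \eqref{shisha} can be improved by a factor of $n$, and essentially no further.

\begin{corollary}\label{corbox}
If $L=\partial_1\cdots\partial_d$ and $r>3d$, then
\[
cn^{d-1-r-2d/(r-d)}\le\E_n^r(\K_L)\le Cn^{d-1-r}.
\]
\end{corollary}

\begin{remark}
We do not determine the exact exponents in these corollaries for a fixed $r$. Nor do we decide whether $\E_n^r(\Mon)=O(n^{-r})$ for $r=3,4,5$.
\end{remark}

The positive results rest on the idea behind Theorem 7.2 of Kopotun, Leviatan, Petrova and Shevchuk \cite{KLPeS}, which originates in \cite{DV}. There, the second derivative is split into a ``small'' and a ``big'' part. The small part is approximated by a positive method of low order, and the big part by a method of high order. The sign is then restored by correcting polynomials \cite[Lemma 6.2]{KLPeS} whose second derivatives are negative only where the big part can absorb them. We apply this scheme to $Lf$. Part (b) of Theorem~\ref{negative} adapts the univariate obstruction of \cite{KL,BP}. The construction for part (a) has no univariate counterpart and appears to be new.

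\section{Notation and some standard inequalities}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\Omega$, $L$, $k$ and $r$. The remaining symbols are collected below.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{.1\textwidth}|p{.8\textwidth}|}
\hline
$\|\cdot\|_\infty$ & the uniform norm on $\R^d$\\
$\br x$ & $:=1+|x|$\\
$\mathbf Q$ & a fixed cube $[-b,b]^d$ containing $\Omega$\\
$\B_\sigma$ & the bounded continuous functions on $\R^d$ with Fourier transform supported in $\{|\xi|\le\sigma\}$\\
$K$ & a radial Schwartz function in $\B_1$ with $K\ge0$, $K(0)>0$ and $\int K=1$ (e.g., the normalized square of the Fourier transform of a nonnegative radial bump)\\
$T$ & a real Schwartz function in $\B_1$ with $\widehat T=1$ near the origin\\
$K_\sigma$, $T_\sigma$ & $:=\sigma^dK(\sigma\,\cdot)$ and $\sigma^dT(\sigma\,\cdot)$, respectively\\
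\hline
\end{tabular}
\end{center}

We use the inequalities of Bernstein and Peetre:
\begin{align}
\|\partial^\beta F\|_\infty&\le\sigma^{|\beta|}\|F\|_\infty,\quad F\in\B_\sigma,\label{bern}\\
\br y^{-A}&\le\br{x-y}^A\br x^{-A},\quad A>0.\label{peetre}
\end{align}
The kernel $T$ reproduces polynomials, and $\w_k$ is equivalent to the corresponding $K$-functional \cite[Chapter 5, Section 4]{BS}. Hence, for bounded $f\in C(\R^d)$,
\begin{equation}\label{jack}
\|f-T_n*f\|_\infty+n^{-k}\max_{|\beta|=k}\|\partial^\beta(T_n*f)\|_\infty\le C\w_k(f,1/n).
\end{equation}

By Whitney's theorem, each $f\in C^r$ has a compactly supported extension to $\R^d$ with a comparable norm. If $\|f\|_{C^r}\le1$, then there is $P^*\in\Pi_n$ such that $\|\partial^\beta(f-P^*)\|_\Omega\le Cn^{|\beta|-r}$ for $|\beta|\le r$ (see \cite{BBL}). Suppose that $[-2,2]^d\subset\Omega$ and $P\in\Pi_n$. Bernstein's inequality for the polynomial $P-P^*$ then gives
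\begin{equation}\label{inner}
\|\partial^\beta(f-P)\|_{[-1,1]^d}\le Cn^{|\beta|}\left(\|f-P\|_\Omega+n^{-r}\right),\quad|\beta|\le r.
\end{equation}

Finally, let $p$ be a univariate polynomial of degree $\le n$ which is nonnegative on an interval $J$, with $n\ge8/|J|$. If points $t_j$ lie in the middle half of $J$ and are at least $1/n$ apart, then
\begin{equation}\label{marc}
\sum_jp(t_j)\le C(J)\,n\int_Jp .
\end{equation}
Indeed, $p(t_j)\le\int_{t_j}^{t_j+1/n}(np+|p'|)$. By the $L_1$ Bernstein inequality, the integral of $|p'|$ over the middle three quarters of $J$ is at most $C(J)n\int_Jp$.

\section{Two auxiliary functions with controlled Laplacian}

The first lemma serves to approximate the small part.

\begin{lemma}\label{small}
For each $F\in\B_2$ there is $w\in\B_2$ such that $\Delta w=K*F-F$ and $\|w\|_\infty\le C\|F\|_\infty$.
\end{lemma}

\begin{proof}
Since $\widehat K$ is smooth and radial with $\widehat K(0)=1$, the function $(1-\widehat K(\xi))/|\xi|^2$ is infinitely differentiable. Multiply it by a radial bump equal to $1$ for $|\xi|\le3$. The product is the Fourier transform of a Schwartz function $\Gamma$, and $w:=\Gamma*F$ has the required properties.
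\end{proof}

The second lemma provides the correcting function.

\begin{lemma}\label{corr}
For each $\tau\in(0,1)$ there are $\sigma\ge2$ and $\Psi\in\B_\sigma$ such that, on $\R^d$,
\[
|\Psi(x)|+|\Delta\Psi(x)|\le C(\tau)\br x^{-d-1},\qquad
\Delta\Psi(x)\ge\br x^{-d-3}-C(\tau)\one_{\{|x|<\tau\}}.
\]
\end{lemma}

\begin{proof}
The constants in this proof depend on $\tau$. Let $\Psi_0(x):=(\tau^2/d+|x|^2)^{-(d+1)/2}$. Then
\[
\Delta\Psi_0(x)=(d+1)\,(3|x|^2-\tau^2)\,(\tau^2/d+|x|^2)^{-(d+5)/2},
\]
so that $\Delta\Psi_0(x)\ge c\br x^{-d-3}$ for $|x|\ge\tau$. Since $|\nabla\Delta\Psi_0(x)|\le C\br x^{-d-4}$, inequality \eqref{peetre} gives
\[
|K_\sigma*\Delta\Psi_0(x)-\Delta\Psi_0(x)|\le C\sigma^{-1}\br x^{-d-4},\quad\sigma\ge2.
\]
It also gives $|K_\sigma*\Psi_0(x)|\le C\br x^{-d-1}$. We fix a sufficiently large $\sigma$ and take for $\Psi$ a large multiple of $K_\sigma*\Psi_0$.
\end{proof}

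\section{Approximation up to a Laplacian}

The next theorem is valid for every $L$. It is the main step in the positive results, and its proof is postponed to the Appendix.

\begin{theorem}\label{tech}
Let $k\in\N$, and let $G\subset\R^d$ be a convex body. Suppose that $f\in C(\R^d)$ satisfies $Lf\ge0$ in the interior of $G$, and that $g\in\B_1$ satisfies
\begin{equation}\label{hyp}
\|f-g\|_\infty\le1,\qquad\max_{|\beta|=k}\|\partial^\beta g\|_\infty\le1,\qquad Lg\ge-1\ \text{ on }G.
\end{equation}
Then there is $w\in\B_\sigma$ with $\|w\|_\infty\le C$ such that
\[
L\big(g+K*(f-g)\big)+\Delta w\ge0\quad\text{on }G.
\]
The constants $\sigma\ge2$ and $C$ depend only on $k$ and $L$.
\end{theorem}

We now pass from entire functions to polynomials.

\begin{lemma}\label{poly}
Let $k,n\in\N$ and $\varepsilon>0$. Suppose that $f\in C(\R^d)$ is bounded, that its restriction to $\Omega$ is in $\K_L$, and that
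\begin{equation}\label{eps}
\w_k(f,1/n)\le\varepsilon,\qquad L(T_n*f)\ge-n^m\varepsilon\ \text{ on }\Omega.
\end{equation}
Then there are $P,W\in\Pi_{Cn}$ such that $LP+\Delta W\ge0$ on $\Omega$, and
\[
\|f-P\|_\Omega\le C\varepsilon,\qquad\|W\|_{\mathbf Q}+n^{-1}\|\nabla W\|_{\mathbf Q}\le Cn^{m-2}\varepsilon.
\]
\end{lemma}

\begin{proof}
By \eqref{jack}, for a suitable constant $C_0$ the functions $\tilde f:=f(\cdot/n)/(C_0\varepsilon)$ and $g:=T*\tilde f$ satisfy \eqref{hyp} with $G:=n\Omega$. Let $w$ be given by Theorem~\ref{tech}, and put $F:=g+K*(\tilde f-g)\in\B_1$. Then $\|\tilde f-F\|_\infty\le2$. By \eqref{hyp} and \eqref{bern}, all partial derivatives of $F$ and $w$ of any order $j\ge k$ are bounded by $C\sigma^j$.

Let $\widetilde P$ and $\widetilde W$ be the Taylor polynomials of $F$ and $w$ at $0$ of degree $\nu$. On $n\mathbf Q$, the derivatives of order $j\le m+2$ of $F-\widetilde P$ and $w-\widetilde W$ do not exceed
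\[
C\sigma^{\nu+1}\frac{(dbn)^{\nu+1-j}}{(\nu+1-j)!}.
\]
This is at most $C2^{-n}$ if $\nu$ is a large fixed multiple of $n$. Therefore, $L\widetilde P+\Delta\widetilde W\ge-C2^{-n}$ on $G$.

Choose a homogeneous polynomial $\pi$ of degree $m$ with $L\pi\equiv1$, and add $C2^{-n}\pi$ to $\widetilde P$. This makes $L\widetilde P+\Delta\widetilde W$ nonnegative on $G$, and changes $\widetilde P$ on $n\mathbf Q$ by at most $C2^{-n}n^m\le C$. It remains to put $P(x):=C_0\varepsilon\widetilde P(nx)$ and $W(x):=C_0\varepsilon n^{m-2}\widetilde W(nx)$.
\end{proof}

\section{Proof of Theorem~\ref{positive}}

Let $L=\Delta$. Under the assumptions \eqref{eps}, the polynomial $P+W$ from Lemma~\ref{poly} is subharmonic on $\Omega$ and approximates $f$ with an error $\le C\varepsilon$. Replacing $n$ by a fixed multiple of $n$ changes the moduli by bounded factors only. So it suffices to verify \eqref{eps}, with $\varepsilon$ a constant multiple of the right-hand side of \eqref{pos1} or \eqref{pos2}. Put $g:=T_n*f$.

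For \eqref{pos1} we use the third modulus. Let $x\in\Omega$. The image of $\Omega$ under the homothety with center $x$ and ratio $1/n$ lies in $\Omega$ and contains an open ball of radius $c/n$. Take a smooth $\zeta\ge0$ supported in this ball, with $\int\zeta=1$ and $\int|\Delta\zeta|\le Cn^2$. Since $\int f\Delta\zeta\ge0$, inequality \eqref{jack} gives
\[
\int\zeta\,\Delta g\ge\int(g-f)\Delta\zeta\ge-Cn^2\w_3(f,1/n).
\]
Also, $\|\nabla\Delta g\|_\infty\le Cn^3\w_3(f,1/n)$ by \eqref{jack}, and the support of $\zeta$ is within $C/n$ of $x$. Hence $\Delta g(x)\ge-Cn^2\w_3(f,1/n)$.

For \eqref{pos2} we use the modulus of order $k+2$, which satisfies
\[
\w_{k+2}(f,1/n)\le Cn^{-2}\sum_{|\beta|=2}\w_k(\partial^\beta f,1/n).
\]
By \eqref{jack} applied to $\Delta f$, on $\Omega$ we have $\Delta g=T_n*\Delta f\ge-C\w_k(\Delta f,1/n)$.

Finally, let $f\in C^r\cap\K_\Delta$. We extend $f$ to $\R^d$, and apply \eqref{pos1} if $r\le3$ and \eqref{pos2} with $k=r-2$ otherwise. This gives the last assertion. \qed

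\section{Functions that are hard to approximate}\label{hard}

In this section, (a) or (b) of Theorem~\ref{negative} is assumed, and $s:=r-m$. We write $x=(t,y,z)$ with $t,y\in\R$ and $z\in\R^{d-2}$. If $d=2$, then $z$ is absent.

After an affine change of variables, we may assume that $[-2,2]^d\subset\Omega$ and $\ell(e_1)\ne0$, and that in case (a) the given zero of $\ell$ is $e_2$. Multiplying $L$ by a nonzero constant, and changing the sign of all functions if this constant is negative, we may also assume that $\ell(e_1)=1$. In case (a), every monomial of $L$ now contains at least $\mu$ derivatives with respect to the variables $(t,z)$.

We prescribe $Lf$ in the form
\begin{equation}\label{form}
u(t,y)=a_0(t)+a_1(t)y+a_2(t)y^2,\qquad[u]:=\max_i\|a_i\|_{C^s[-b,b]}.
\end{equation}

\begin{lemma}\label{solve}
For each $u$ as in \eqref{form} there is $f=f_0(t)+f_1(t)y+f_2(t)y^2$ such that $Lf=u$ and $\|f\|_{C^r}\le C[u]$.
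\end{lemma}

\begin{proof}
On such functions, $L$ acts as $\partial_t^m+\alpha_1\partial_t^{m-1}\partial_y+\alpha_2\partial_t^{m-2}\partial_y^2$, where the last term is absent if $m=1$. Solve successively the equations
\[
f_2^{(m)}=a_2,\quad f_1^{(m)}=a_1-2\alpha_1f_2^{(m-1)},\quad f_0^{(m)}=a_0-\alpha_1f_1^{(m-1)}-2\alpha_2f_2^{(m-2)},
\]
with zero initial data at $t=0$.
\end{proof}

In case (a), the idea is as follows. On the hyperplane $y=0$, the function $Lf$ will have many spikes that are too narrow for polynomials of degree $n$. In one variable, the approximating polynomial could simply flatten them. Here it cannot: at each spike $Lf$ decreases steeply in $y$, so a flattened approximation would be negative just off the hyperplane. Each spike is therefore widened, and the resulting errors add up.

\begin{lemma}\label{key}
Let $I\subset[-1,1]$ be an interval. There are nonnegative functions $u_n$ of the form \eqref{form}, with $[u_n]\le C(I)$, that have the following property. For each $\eta>0$ there are $c_0>0$ and $n_0\in\N$ such that
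\[
E_n(f,\K_L)\ge c_0n^{\kappa-r}
\]
whenever $n\ge n_0$, $\|f\|_{C^r}\le1$, and $Lf=\eta u_n$ at all points of $\Omega$ with $t\in I$.
\end{lemma}

\begin{proof}
The constants $c$ and $C$ in this proof may depend on $I$. Let $J$ be the middle half of $I$. Take a smooth $\zeta$ supported in $I$, with $0\le\zeta\le1$ and $\zeta=1$ on $J$. A number $a\in(0,1]$, depending only on $I$, will be chosen below. Let $n$ be large, let $P\in\Pi_n\cap\K_L$, and put
\[
\delta:=\|f-P\|_\Omega+n^{-r},\qquad p:=LP\ge0,\qquad q:=L(P-f).
\]
Since $\kappa>0$, it is enough to show that $\delta\ge c(\eta)n^{\kappa-r}$.

\smallskip\noindent{\bf Case (a).} Put
\[
\lambda:=n^{1-(2\mu+2)/s},\qquad\gamma:=\frac{a\lambda}n,\qquad B:=\lambda n^{\mu-s},\qquad Y_0:=\frac{n^{-\mu}}\lambda .
\]
Then $1\le\lambda\le n$, $\lambda\to\infty$, $\gamma\le1$, $B\le1$, and
\begin{equation}\label{param}
BY_0=n^{-s},\qquad\lambda n^{\mu-1}=n^\kappa,\qquad A:=\frac B{Y_0\gamma^2}=a^{-2}\lambda^{-s}.
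\end{equation}
Define
\begin{equation}\label{un}
Y(t):=\frac{Y_0\gamma^2}{\gamma^2+\sin^2\lambda t},\qquad
u_n(t,y):=B\left(\frac{y^2}{Y(t)}-y+Y(t)\right).
\end{equation}
Since $|y|\le(y^2/Y+Y)/2$, we have
\begin{equation}\label{unpos}
u_n\ge\frac B2\left(\frac{y^2}Y+Y\right)>0.
\end{equation}

We first check that $[u_n]\le C(a)$. The coefficient of $y^2$ is $A(\gamma^2+\sin^2\lambda t)$, whose norm in $C^s$ is at most $CA\lambda^s=Ca^{-2}$. The coefficient of $y$ is $-B$. The free term is $n^{-s}/(1+h^2)$ with $h(t):=\gamma^{-1}\sin\lambda t$. Here $|h^{(j)}|\le(\lambda/\gamma)^j=(n/a)^j$ for $j\ge1$, so the norm of the free term is at most $Ca^{-s}$.

By \eqref{inner}, $|\partial_yq|\le Cn^{m+1}\delta$ on $[-1,1]^d$. If this bound exceeds $\eta B/4$, then \eqref{param} gives $\delta\ge c\eta Bn^{-m-1}=c\eta n^{\kappa-r}$, as required. So we may assume that
\begin{equation}\label{slope}
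|\partial_yq|\le\eta B/4\quad\text{on }[-1,1]^d.
\end{equation}

Let $t_j$ be the zeros of $\sin\lambda t$ in the middle half of $J$. There are at least $c\lambda$ of them, and they are more than $1/n$ apart. We have $u_n(t_j,0)=BY_0$ and $u_n(t_j,Y_0/2)=\frac34BY_0$. Since $p=\eta u_n+q$ for $t\in I$, \eqref{slope} implies, for $z\in[-1,1]^{d-2}$,
\[
p(t_j,0,z)\ge p(t_j,Y_0/2,z)+\frac{\eta BY_0}4-\frac{\eta BY_0}8\ge\frac{\eta n^{-s}}8 .
\]
Therefore, by \eqref{marc},
\[
\int\zeta(t)\,p(t,0,z)\,dt\ge c_1\eta\lambda n^{-s-1},
\]
where $c_1>0$ depends only on $I$.

On the other hand, the mean value of $\gamma^2/(\gamma^2+\sin^2\lambda t)$ over a period is $\gamma/\sqrt{1+\gamma^2}\le\gamma$. The interval $[-1,1]$ is covered by periods of total length less than $6$. Hence
\[
\int\zeta(t)\,u_n(t,0)\,dt\le6\gamma n^{-s}=6a\lambda n^{-s-1}.
\]
We now choose $a:=\min\{1,c_1/12\}$ and obtain
\begin{equation}\label{excess}
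\int\zeta(t)\,q(t,0,z)\,dt\ge\frac{c_1}2\eta\lambda n^{-s-1}.
\end{equation}

Integrate \eqref{excess} against a fixed smooth probability density supported in $(-1,1)^{d-2}$. In each monomial of $q=L(P-f)$, integration by parts moves $\mu$ derivatives in $(t,z)$ to the two cut-off functions. By \eqref{inner}, the resulting integral is at most $Cn^{m-\mu}\delta$. Thus $\delta\ge c\eta\lambda n^{\mu-1-r}=c\eta n^{\kappa-r}$.

\smallskip\noindent{\bf Case (b).} Let $t_0$ be the center of $I$. Fix a smooth probability density $\phi$ supported in $[-1,1]$, and put $u_n(t):=n^{-s}\phi(n(t-t_0)/a)$. Then $[u_n]\le C(a)$ and $\int u_n=an^{-s-1}$.

Let $\bar p(t)$ be the integral of $p(t,y,z)$ against a fixed smooth probability density supported in $(-1,1)^{d-1}$. This is a polynomial of degree $\le n$, nonnegative on $I$. Integrating by parts $m$ times, we get
\[
\left|\int(t-t_0)^i\zeta\,(\bar p-\eta u_n)\,dt\right|\le C\delta,\quad i=0,2.
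\]
By \eqref{marc}, $\bar p\le C_1n\int\zeta\bar p$ on the middle half of $J$, where $C_1\ge1$ depends only on $I$. So at least half of the integral $\int\zeta\bar p$ comes from the set where $|t-t_0|\ge h:=1/(4C_1n)$.

Choose $a:=1/(8C_1)$. Then $u_n$ is supported in $|t-t_0|\le h/2$, and
\[
\frac{h^2}2\left(\eta an^{-s-1}-C\delta\right)\le\int(t-t_0)^2\zeta\bar p\,dt\le\frac{h^2}4\eta an^{-s-1}+C\delta.
\]
It follows that $\delta\ge c\eta n^{-s-3}=c\eta n^{\kappa-r}$.
\end{proof}

\section{Proofs of Theorems~\ref{negative} and~\ref{main}, and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{negative}]
In case (a) we have $\kappa>\mu-1\ge0$, and in case (b) we have $\kappa\ge1$. Take $I=[-1,1]$ in Lemma~\ref{key}, and solve $Lf=\eta u_n$ by Lemma~\ref{solve}. For a small $\eta$ independent of $n$, we have $\|f\|_{C^r}\le1$ and $f\in\K_L$. This proves the estimate for $\E_n^r(\K_L)$.

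To obtain a single function, choose intervals $I_i\subset[-1,1]$ and smooth functions $\zeta_i\ge0$ with pairwise disjoint supports, so that $\zeta_i=1$ on $I_i$, $i\in\N$. Let $u_{n,i}$ be the functions from Lemma~\ref{key} for the interval $I_i$. Choose $\eta_i>0$ so that $[\eta_i\zeta_iu_{n,i}]\le2^{-i}/C$ for all $n$, where $C$ is the constant of Lemma~\ref{solve}. The pair $(I_i,\eta_i)$ determines numbers $c_{0,i}$ and $n_{0,i}$. Pick an increasing sequence $n_i\ge n_{0,i}$ with $\log n_i\ge1/c_{0,i}$.

Now let $f$ be the solution, given by Lemma~\ref{solve}, of
\[
Lf=\sum_i\eta_i\zeta_i(t)\,u_{n_i,i}(t,y).
\]
Then $f\in\K_L$, $\|f\|_{C^r}\le1$, and $Lf=\eta_iu_{n_i,i}$ for $t\in I_i$. By Lemma~\ref{key}, \eqref{single} holds for all $n=n_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (i) holds, a linear change of variables turns $L$ into $\pm\Delta$, and (ii) follows from Theorem~\ref{positive}. Clearly, (ii) implies (iii).

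Suppose that (i) fails. If $L$ is not elliptic, then Theorem~\ref{negative}(a) applies with $\mu=1$. If $L$ is elliptic, then $\ell$ has constant sign on the unit sphere, which is connected since $d\ge2$. So $m$ is even, $m\ge4$, and Theorem~\ref{negative}(b) applies. In both cases, \eqref{single} contradicts (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormon}]
The upper bound is in \eqref{shisha}. Apply Theorem~\ref{negative}(a) with $L=\partial_1$ and $m=\mu=1$. If $f\in C^r\cap\K_{\partial_1}$ and $h:=\|f\|_{C^r}(x_2+\dots+x_d)$, then $f+h\in\Mon$. Moreover, $P-h\in\K_{\partial_1}$ for every polynomial $P\in\Mon$. Hence $E_n(f+h,\Mon)\ge E_n(f,\K_{\partial_1})$, and both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corcon}]
The upper bound is in \eqref{shisha}. We use Section~\ref{hard} with $L=\partial_t^2$, $m=\mu=2$, $I=[-1,1]$ and $s=r-2\ge8$. Let $u_n$ be given by \eqref{un}, and let $g$ be the solution of $g_{tt}=u_n$ constructed in Lemma~\ref{solve}. On $\Omega$ we have
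\[
g_{yy}\ge0,\qquad|g_{ty}|\le C(A|y|+B).
\]
Since $A\gamma^2\le B/Y\le2A$, we also have $BY\ge B^2/(2A)$. So \eqref{unpos} gives
\[
u_n\ge\frac{\gamma^2}{4A}\left(A^2y^2+B^2\right),\qquad\text{whence}\qquad g_{ty}^2\le CA\gamma^{-2}g_{tt}.
\]
By \eqref{param}, $A\gamma^{-2}=a^{-4}n^2\lambda^{-s-2}$. This is bounded in $n$, because $\lambda^{s+2}=n^{(s-6)(s+2)/s}\ge n^2$ for $s\ge8$.

Consequently, $g+\Lambda y^2$ is convex on $\Omega$ for some $\Lambda$ independent of $n$. For a small fixed $\eta$, the function $f:=\eta(g+\Lambda y^2)$ is convex and satisfies $\|f\|_{C^r}\le1$ and $Lf=\eta u_n$. Since $\Con\subset\K_L$, Lemma~\ref{key} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corbox}]
The symbol $\xi_1\cdots\xi_d$ vanishes to order $d-1$ at $e_1$. So the lower bound is Theorem~\ref{negative}(a) with $m=d$ and $\mu=d-1$.

For the upper bound, let $f\in\K_L$ with $\|f\|_{C^r}\le1$, and extend $f$ to $\R^d$. By \eqref{jack} applied to $Lf$, conditions \eqref{eps} hold with $k=r$ and $\varepsilon=Cn^{-r}$. Let $P$ and $W$ be given by Lemma~\ref{poly}. Denote by $V_i$ the result of integrating $\partial_iW$ from $0$ in each variable other than $x_i$. Then $LV_i=\partial_i^2W$ and $\|V_i\|_{\mathbf Q}\le Cn^{d-1-r}$. Thus $P+V_1+\dots+V_d$ belongs to $\Pi_{Cn}\cap\K_L$ and approximates $f$ with the required error.
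\end{proof}

\section{Appendix: proof of Theorem~\ref{tech}}

Three constants $C_1$, $M\ge1$ and $C_2$ will be chosen at the end of the proof. All constants $c$ and $C$ depend only on $k$ and $L$, and not on these three or on $G$. Put
\[
v:=Lg\in\B_1,\qquad e:=L(f-g),
\]
so that $Lf=v+e$ in the sense of distributions.

We divide $\R^d$ into the unit cubes $Q$ of the integer lattice, with centers $x_Q$. By \eqref{hyp} and \eqref{bern}, the derivatives of $v$ of order $k$ are bounded by $C$. Comparing $v$ with its Taylor polynomial of degree $k-1$ at $x_Q$, and using the equivalence of norms on $\Pi_{k-1}$, we obtain
\begin{equation}\label{growth}
\|\nabla v\|_Q\le C(1+\|v\|_Q),\qquad|v(x)|\le C(1+\|v\|_Q)\br{x-x_Q}^k,\quad x\in\R^d.
\end{equation}

\smallskip\noindent{\bf Classification of the cubes.} A cube $Q$ is called {\em outer} if $\dist(Q,\R^d\setminus G)<1$. Any other cube lies in $G$, so that $v\ge-1$ on it. Such a cube is called {\em small} if $\max_Qv\le M$, and {\em big} otherwise. Put
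\[
\rho_b(x):=\sum_{Q\text{ big}}\br{x-x_Q}^{-d-3},\qquad\rho_o(x):=\sum_{Q\text{ outer}}\br{x-x_Q}^{-d-3}.
\]
By \eqref{peetre}, for every Schwartz function $H$,
\begin{equation}\label{conv}
|H|*\rho_b\le C(H)\rho_b,\qquad|H|*\rho_o\le C(H)\rho_o.
\end{equation}

On a big cube $Q$, the first inequality in \eqref{growth} gives $\|\nabla v\|_Q\le C\max_Qv$. Hence $Q$ contains an open ball $U_Q$ on which $v\ge M/2$, whose radius $\tau\in(0,1)$ depends only on $k$ and $L$. Let $z_Q$ be its center. These balls are disjoint, and we denote their union by $U$.

If $Q$ is outer, then some point outside $G$ lies within distance $1$ of $Q$. Move this point a unit distance away from a hyperplane that separates it from $G$. We obtain a point $z_Q$ with $\dist(z_Q,G)\ge1$ and $|z_Q-x_Q|\le C$.

\smallskip\noindent{\bf The decomposition.} Let $S$ be the union of the small cubes, and put $\chi:=K*\one_S$. Then $\chi\in\B_1$, $0\le\chi\le1$, and $1-\chi=K*\one_{\R^d\setminus S}$. Therefore,
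\begin{equation}\label{chi}
|\partial^\beta(1-\chi)|\le C(\rho_b+\rho_o),\quad|\beta|\le m,\qquad\text{and}\qquad1-\chi\ge c\ \text{ on }U.
\end{equation}
The last inequality holds because $K$ is positive near the origin.

We split $v$ into the small part $\chi v$ and the big part $(1-\chi)v$. By the second inequality in \eqref{growth} and the rapid decay of $K$,
\begin{equation}\label{chiv}
|\chi(x)v(x)|\le CM\sum_{Q\text{ small}}\br{x-x_Q}^{-k-d-1}\br{x-x_Q}^k\le CM.
\end{equation}
Since $\chi v\in\B_2$, Lemma~\ref{small} provides $w_0\in\B_2$ with $\|w_0\|_\infty\le CM$ and $\Delta w_0=K*(\chi v)-\chi v$. Then
\begin{equation}\label{ident}
R:=L\big(g+K*(f-g)\big)+\Delta w_0=(1-\chi)v+K*(\chi v+e).
\end{equation}

\smallskip\noindent{\bf Estimate of the big part.} We have $v\ge-1$ on $G$ and $v\ge M/2$ on $U$. So \eqref{chi} yields
\begin{equation}\label{bigpart}
(1-\chi)v\ge cM\one_U-C(\rho_b+\rho_o)\quad\text{on }G.
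\end{equation}

\smallskip\noindent{\bf Estimate of the small part.} Take a smooth $\theta$, $0\le\theta\le1$, that is supported in the interior of $G$, equals $1$ near all small and big cubes, and has derivatives of order $\le m$ bounded by $C$. Then $|\partial^\beta(1-\theta)|\le C\rho_o$ for $|\beta|\le m$. We write
\[
\chi v+e=\theta\chi\,Lf+(1-\theta)\chi v+(1-\theta\chi)e
\]
and convolve each term with $K$.

The first term is a nonnegative measure, so its convolution with $K$ is nonnegative. For the second term, \eqref{chiv} and \eqref{conv} give
\[
|K*((1-\theta)\chi v)|\le CM\rho_o.
\]
For the third term, note that $1-\theta\chi=(1-\theta)+\theta(1-\chi)$. By \eqref{chi}, its derivatives of order $\le m$ are bounded by $C(\rho_b+\rho_o)$. Using $\|f-g\|_\infty\le1$ and \eqref{conv}, we get
\[
|K*((1-\theta\chi)e)(x)|=\left|\int(f-g)\,L\big[K(x-\cdot)(1-\theta\chi)\big]\right|\le C(\rho_b(x)+\rho_o(x)).
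\]
Together with \eqref{ident} and \eqref{bigpart}, these estimates show that
\begin{equation}\label{R}
R\ge cM\one_U-C\rho_b-CM\rho_o\quad\text{on }G.
\end{equation}

\smallskip\noindent{\bf The correction.} Let $\Psi\in\B_\sigma$ be the function from Lemma~\ref{corr} for our $\tau$, and put
\[
w_b:=\sum_{Q\text{ big}}\Psi(\cdot-z_Q),\qquad w_o:=\sum_{Q\text{ outer}}\Psi(\cdot-z_Q).
\]
Since $|z_Q-x_Q|\le C$, these series and the series of their Laplacians converge boundedly and locally uniformly. So $w_b,w_o\in\B_\sigma$ and $\|w_b\|_\infty+\|w_o\|_\infty\le C$.

The function $\Delta\Psi(\cdot-z_Q)$ can be negative only in the ball of radius $\tau$ around $z_Q$. For a big cube this ball is $U_Q$, and for an outer cube it does not meet $G$. Hence
\[
\Delta w_b\ge c\rho_b-C\one_U,\qquad\Delta w_o\ge c\rho_o\quad\text{on }G.
\]

Let $w:=w_0+C_1w_b+C_2w_o$. By \eqref{R}, on $G$ we have
\[
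L\big(g+K*(f-g)\big)+\Delta w\ge(cC_1-C)\rho_b+(cM-CC_1)\one_U+(cC_2-CM)\rho_o.
\]
We choose first $C_1$, then $M$, and finally $C_2$, so that the three coefficients on the right are nonnegative. These choices depend only on $k$ and $L$. Hence so does the bound for $\|w\|_\infty$, and Theorem~\ref{tech} is proved. \qed

\end{document}
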